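\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=\textnormal{(\roman*)}}
\numberwithin{equation}{section}

\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{alphacorollary}[alphatheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tP}{\widetilde{P}}
\DeclareMathOperator{\Ew}{Ew}

\begin{document}

\title{Monotone models of smooth lattice polytopes, and the conjectures of Ewald, Nill and Oda}
\author{Claude}
\date{Autonomous unpublished manuscript}
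\maketitle

\begin{abstract}
  We associate to a smooth lattice polytope with an interior lattice point
  a monotone polytope which has the same Picard number,
  and the same obstruction to its lattice being generated by symmetric lattice points.
  As an application, we show that Ewald's conjecture on toric Fano manifolds
  implies the generating form of Nill's conjecture on arbitrary smooth polytopes,
  and that Oda's normality question is equivalent to its anticanonical Fano case.
  These are reductions: the conjectures themselves remain open.
\end{abstract}

\tableofcontents

\section{Introduction}
Ewald conjectured in \cite{Ewald88} that, in a suitable basis of the lattice,
the primitive ray generators of a toric Fano manifold have all their coordinates in~$\{-1,0,1\}$.
{\O}bro checked this up to dimension~7 \cite{Obro},
and McDuff related it to the displaceability of Lagrangian toric fibres \cite{McDuff}.
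Subsequently, Nill proposed a version for all smooth lattice polytopes with an interior lattice point.
It is stated in \cite{CPS},
where it is proved in dimension~2 and in further special cases.

In this paper we compare the Fano case with the general case.
We do not prove or disprove either conjecture.
We show that, when all dimensions are considered together,
the Fano hypothesis is no restriction for a slightly weakened form of Ewald's conjecture,
nor for Oda's question on the normality of smooth polytopes \cite{Oda}.

\paragraph{Setup and notation}
Let~$M$ be a lattice of rank~$n\geq 1$.
A full-dimensional lattice polytope~$P\subset M_\bR$ has a unique irredundant presentation
\begin{equation}
  \label{equation:presentation}
  P=\{m\in M_\bR\mid\langle m,v_i\rangle\geq-a_i\text{ for }i=1,\ldots,r\}
\end{equation}
with~$v_i\in M^\vee$ primitive and~$a_i\in\bZ$.
It is \emph{smooth} if at every vertex
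the vectors~$v_i$ for which equality holds form a basis of~$M^\vee$.
We call~$r-n$ its \emph{Picard number}.
The origin is an interior point if and only if~$a_i\geq1$ for all~$i$.
A smooth polytope is \emph{monotone} if~$a_i=1$ for all~$i$,
so that monotone polytopes are the anticanonical polytopes of toric Fano manifolds.

If the origin is an interior point of~$P$ we write
\begin{equation}
  \cE(P)=P\cap(-P)\cap M,\qquad\Ew(P)=M/\langle\cE(P)\rangle
\end{equation}
for the set of \emph{symmetric lattice points},
and for the quotient of~$M$ by the subgroup they generate.
Ewald's conjecture says that~$\cE(P)$ contains a basis of~$M$ if~$P$ is monotone.
Nill's conjecture says the same for every smooth~$P$ with the origin in its interior.
The \emph{generating form} of either conjecture is the weaker assertion that~$\Ew(P)=0$.

Finally, $P$ is \emph{normal} if for all~$k\geq1$
every lattice point of~$kP$ is a sum of~$k$ lattice points of~$P$.

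\paragraph{Monotone models}
Our main statement is the following.

\begin{alphatheorem}
  \label{theorem:model}
  Let~$P$ be a smooth polytope as in \eqref{equation:presentation}, with the origin in its interior.
  There exists a monotone polytope~$\tP$ of dimension~$n+\sum_i(a_i-1)$
  with the following properties.
  \begin{enumerate}
    \item\label{item:face}
      It has the same Picard number as~$P$,
      and it has a face which is isomorphic to~$P$ as a lattice polytope.
    \item\label{item:defect}
      There is an isomorphism~$\Ew(\tP)\cong\Ew(P)$.
    \item\label{item:normal}
      It is normal if and only if~$P$ is normal.
  \end{enumerate}
\end{alphatheorem}

The construction is an iterated wedge, and is not new.
Wedges of polytopes go back to Klee and Walkup \cite{KleeWalkup}.
Their toric counterparts appear in \cite{Ewald86},
and are studied systematically in \cite{BBCG,ChoiPark}.
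The closest precedent is due to Haase and Melnikov \cite{HaaseMelnikov},
who use wedges to lower the distances from a point to the facets,
and so realise every lattice polytope as a face of a reflexive polytope.
Part~\ref{item:face} is the smooth version of their argument.
What we add is the comparison of symmetric lattice points in~\ref{item:defect},
and its consequences.

\paragraph{Symmetric lattice points}
For~$c\in\bR^r$ we denote by~$P(c)$ the set obtained from \eqref{equation:presentation}
by replacing~$a$ with~$c$.
We say that~$c$ is \emph{ample} if~$P(c)$ is a polytope with the same normal fan as~$P$.
Following \cite{CPS}, a smooth polytope~$P=P(a)$ with the origin in its interior is \emph{neat} if
\begin{equation}
  P(a+b)\cap(-P(a-b))\cap M\neq\emptyset
\end{equation}
for every~$b\in\bZ^r$ such that~$a+b$ and~$a-b$ are ample.
This notion was introduced in op.~cit.\ to study Ewald's conjecture for monotone fibre bundles.

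\begin{alphacorollary}
  \label{corollary:ewald}
  \leavevmode
  \begin{enumerate}
    \item\label{item:equivalence}
      For every~$\rho\geq1$,
      the generating forms of the conjectures of Ewald and Nill
      are equivalent for polytopes of Picard number~$\rho$ and arbitrary dimension.
    \item\label{item:neat}
      If Ewald's conjecture holds,
      then every smooth polytope~$P$ with the origin in its interior
      satisfies~$\Ew(P)=0$ and is neat.
  \end{enumerate}
\end{alphacorollary}

In particular, to disprove Ewald's conjecture it suffices to find one smooth polytope,
not necessarily monotone,
with an interior lattice point which is not the midpoint of two other lattice points of the polytope.

\paragraph{Normality and triangulations}
Oda asked whether all smooth polytopes are normal.
For the related questions on quadratic equations and on triangulations we refer to \cite{HPPS}.

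\begin{alphacorollary}
  \label{corollary:oda}
  Every smooth polytope is isomorphic to a face of a monotone polytope.
  Consequently, each of the following properties holds for all smooth polytopes
  if and only if it holds for all monotone polytopes:
  \begin{enumerate}
    \item being normal;
    \item having a toric ideal generated by quadrics;
    \item admitting a unimodular triangulation;
    \item admitting a regular unimodular flag triangulation.
  \end{enumerate}
\end{alphacorollary}

\section{Construction of the monotone model}
\label{section:construction}
In this section we prove Theorem~\ref{theorem:model}\ref{item:face}.
The idea is to replace the~$i$th facet by~$a_i$ facets, each at distance one from the origin.
Let
\begin{equation}
  I=\{(i,j)\mid 1\leq i\leq r,\ 1\leq j\leq a_i\},
  \qquad
  \ell_i(m)=\langle m,v_i\rangle+a_i.
\end{equation}

\begin{definition}
  Let~$\tM\subset\bZ^I$ be the lattice of those~$y=(y_{i,j})$
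  for which there exists an~$m\in M$ with
  \begin{equation}
    \label{equation:row-sums}
    \sum_{j=1}^{a_i}y_{i,j}=\langle m,v_i\rangle\qquad\text{for }i=1,\ldots,r.
  \end{equation}
  The \emph{monotone model} of~$P$ is
  \begin{equation}
    \tP=\{y\in\tM_\bR\mid y_{i,j}\geq-1\text{ for all }(i,j)\in I\}.
  \end{equation}
\end{definition}

As the~$v_i$ span~$M_\bR^\vee$, the element~$m$ is determined by~$y$.
We obtain a surjective homomorphism~$\pi\colon\tM\to M$,
whose kernel has the basis
\begin{equation}
  \label{equation:kernel}
  e_{i,j}-e_{i,1},\qquad(i,j)\in I,\ j\geq2,
\end{equation}
where the~$e_{i,j}$ are the standard basis vectors.
Hence~$\tM$ has rank~$n+\sum_i(a_i-1)$.

In the coordinates~$x_{i,j}=y_{i,j}+1$,
a point of~$\tP$ over~$m\in M_\bR$ is a solution of
\begin{equation}
  \label{equation:slack}
  x_{i,j}\geq0,\qquad\sum_jx_{i,j}=\ell_i(m).
\end{equation}
Thus~$\pi(\tP)=P$, and~$\tP$ is bounded.
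It is full-dimensional, because all its inequalities are strict at~$y=0$.

\begin{lemma}
  \label{lemma:vertices}
  The vertices of~$\tP$ are the solutions of \eqref{equation:slack}
  for which~$m$ is a vertex of~$P$
  and, for each~$i$, at most one~$x_{i,j}$ is nonzero.
  At such a point,
  the functionals~$y_{i,j}$ indexed by the vanishing~$x_{i,j}$ form a basis of~$\tM^\vee$.
\end{lemma}

\begin{proof}
  Consider a vertex of~$\tP$.
  If~$x_{i,j}$ and~$x_{i,j'}$ were both positive for some~$j\neq j'$,
  we could move inside~$\tP$ in both directions~$\pm(e_{i,j}-e_{i,j'})$.
  So for each~$i$ with~$\ell_i(m)>0$ there is a unique~$j(i)$ with~$x_{i,j(i)}>0$.
  If~$m$ were not a vertex of~$P$,
  there would be a nonzero~$u\in M_\bR$ with~$\langle u,v_i\rangle=0$ whenever~$\ell_i(m)=0$.
  We could then move inside~$\tP$ in both directions
  \begin{equation}
    \pm\sum_{\ell_i(m)>0}\langle u,v_i\rangle e_{i,j(i)},
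  \end{equation}
  which are nonzero elements of~$\tM_\bR$ over~$\pm u$.
  Hence every vertex has the stated form.

  Conversely, take a solution of this form, and let~$\sigma=\{i\mid\ell_i(m)=0\}$.
  The vanishing coordinates are those with~$i\in\sigma$,
  and those with~$i\notin\sigma$ and~$j\neq j(i)$.
  Prescribe arbitrary integers~$w_{i,j}$ for these indices.
  Since~$P$ is smooth, there is a unique~$u\in M$
  with~$\langle u,v_i\rangle=\sum_jw_{i,j}$ for all~$i\in\sigma$.
  For~$i\notin\sigma$, equation \eqref{equation:row-sums} for~$u$
  now determines~$w_{i,j(i)}$, and it is an integer.
  So the prescribed values extend to a unique element of~$\tM$.
  This proves the last assertion, which also shows that the point is a vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:model}\ref{item:face}]
  By Lemma~\ref{lemma:vertices} the vertices of~$\tP$ lie in~$\tM$, and~$\tP$ is smooth.
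  The inequality~$y_{i,j}\geq-1$ is an equality
  at every vertex lying over a vertex of the~$i$th facet of~$P$.
  By the same lemma it therefore defines a facet, with primitive normal vector~$y_{i,j}$,
  and different indices define different facets.
  Hence~$\tP$ is monotone, with~$\sum_ia_i$ facets.
  Its Picard number is
  \begin{equation}
    \sum_ia_i-\Big(n+\sum_i(a_i-1)\Big)=r-n.
  \end{equation}
  Finally, consider the face on which~$x_{i,j}=0$ for all~$j\geq2$.
  By \eqref{equation:slack} the map~$\pi$ identifies it with~$P$.
  The inverse is given by~$x_{i,1}=\ell_i(m)$, so it is an integral affine map.
\end{proof}

\begin{example}
  For~$P=[-a_1,a_2]\subset\bR$,
  the lattice~$\tM$ consists of the vectors in~$\bZ^{a_1+a_2}$ with coordinate sum zero,
  and~$\tP$ is the anticanonical polytope of~$\mathbb{P}^{a_1+a_2-1}$.
\end{example}

\section{Comparison of symmetric lattice points}
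\label{section:symmetric}
We now prove Theorem~\ref{theorem:model}\ref{item:defect} and Corollary~\ref{corollary:ewald}.

\begin{proposition}
  \label{proposition:symmetric}
  We have~$\pi(\cE(\tP))=\cE(P)$,
  and~$\cE(\tP)$ contains a basis of~$\ker\pi$.
\end{proposition}

\begin{proof}
  By definition
  \begin{equation}
    \cE(P)=\{m\in M\mid|\langle m,v_i\rangle|\leq a_i\text{ for all }i\},
    \qquad
    \cE(\tP)=\tM\cap\{-1,0,1\}^I.
  \end{equation}
  An integer has absolute value at most~$a_i$
  precisely when it is a sum of~$a_i$ elements of~$\{-1,0,1\}$.
  Together with \eqref{equation:row-sums} this gives the first assertion.
  For the second, the basis \eqref{equation:kernel} is contained in~$\cE(\tP)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:model}\ref{item:defect}]
  Proposition~\ref{proposition:symmetric} gives~$\langle\cE(\tP)\rangle=\pi^{-1}\langle\cE(P)\rangle$.
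  As~$\pi$ is surjective, it induces the required isomorphism.
\end{proof}

To deal with neatness we use the standard construction of a bundle over a segment,
which is also how neatness arises in \cite{CPS}.
Recall that the ample vectors form a convex cone in~$\bR^r$.
On this cone, the vertex of~$P(c)$ corresponding to a given maximal cone of the normal fan
depends linearly on~$c$.

\begin{lemma}
  \label{lemma:bundle}
  Let~$P$ be a smooth polytope, and let~$c,b\in\bZ^r$ be such that~$c+b$ and~$c-b$ are ample.
  Then
  \begin{equation}
    Q=\{(m,h)\in M_\bR\times[-1,1]\mid m\in P(c+hb)\}
  \end{equation}
  is a smooth polytope for the lattice~$M\oplus\bZ$.
  If~$p$ is an interior point of~$P(c)$, then~$(p,0)$ is an interior point of~$Q$.
\end{lemma}

\begin{proof}
  The set~$Q$ is defined by the inequalities~$\langle m,v_i\rangle+hb_i\geq-c_i$ and~$\pm h\geq-1$.
  They are strict at~$(p,0)$, which gives the second assertion.

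  By convexity, $c+hb$ is ample for all~$h\in[-1,1]$.
  A vertex of~$Q$ at height~$h$ is a vertex of the slice~$P(c+hb)$.
  The vertices of the slices move along line segments, so~$h=\pm1$.
  The vertex is thus a lattice point.
  The normal vectors there are~$(0,\mp1)$ and the~$(v_i,b_i)$,
  where~$v_i$ runs over the generators of a maximal cone of the normal fan of~$P$.
  They form a basis of~$M^\vee\oplus\bZ$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:ewald}]
  For~\ref{item:equivalence}, one implication holds
  because monotone polytopes are smooth and have the origin in their interior.
  The other follows from parts~\ref{item:face} and~\ref{item:defect} of Theorem~\ref{theorem:model}.

  For~\ref{item:neat}, assume Ewald's conjecture.
  By~\ref{item:equivalence} the group~$\Ew$ vanishes for every smooth polytope with the origin in its interior.
  Let~$P=P(a)$ be such a polytope, and let~$b\in\bZ^r$ be such that~$a\pm b$ are ample.
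  Apply Lemma~\ref{lemma:bundle} with~$c=a$.
  The resulting polytope~$Q$ is smooth and has the origin in its interior,
  so~$\cE(Q)$ generates~$M\oplus\bZ$.
  It therefore contains a point of nonzero height,
  and after changing sign we can write this point as~$(m,1)$.
  Then~$m\in P(a+b)$ and~$-m\in P(a-b)$, so~$P$ is neat.
\end{proof}

\begin{remark}
  If~$\cE(P)$ contains a basis, then so does~$\cE(\tP)$:
  lift the basis using Proposition~\ref{proposition:symmetric},
  and add the vectors \eqref{equation:kernel}.
  In the other direction, a basis in~$\cE(\tP)$ only projects to a generating set of~$M$,
  which need not contain a basis.
  This is why we do not obtain the basis form of Nill's conjecture from Ewald's.
\end{remark}

\section{Reduction of Oda's question to the monotone case}
\label{section:normality}

\begin{proof}[Proof of Theorem~\ref{theorem:model}\ref{item:normal}]
  Normality passes to faces:
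  if a sum of~$k$ points of a polytope lies in the~$k$th dilate of a face,
  then each summand lies in that face.
  So if~$\tP$ is normal, then~$P$ is normal by part~\ref{item:face}.

  Conversely, assume that~$P$ is normal.
  Let~$y$ be a lattice point of~$k\tP$, and set~$z_{i,j}=y_{i,j}+k\geq0$.
  Write~$\pi(y)=m_1+\cdots+m_k$ with~$m_t\in P\cap M$.
  For each~$i$ we have
  \begin{equation}
    \sum_{j=1}^{a_i}z_{i,j}=\sum_{t=1}^k\ell_i(m_t),
  \end{equation}
  and all terms are nonnegative integers.
  Hence there is a nonnegative integer matrix~$(x_{i,j}^t)_{j,t}$
  with row sums~$z_{i,j}$ and column sums~$\ell_i(m_t)$.
  By \eqref{equation:slack}, $y^t=(x_{i,j}^t-1)_{(i,j)\in I}$ is a lattice point of~$\tP$ over~$m_t$.
  By construction~$y=y^1+\cdots+y^k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:oda}]
  Let~$P=P(a)$ be any smooth polytope of dimension~$n$.
  The sum~$p$ of~$n+1$ affinely independent vertices is an interior lattice point of~$(n+1)P$.
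  Apply Lemma~\ref{lemma:bundle} with~$c=(n+1)a$ and~$b=na$.
  We obtain a smooth polytope~$Q$ which has~$P$ as its facet at height~$-1$,
  and~$(p,0)$ as an interior lattice point.
  After translating this point to the origin,
  Theorem~\ref{theorem:model} realises~$Q$, and hence~$P$, as a face of a monotone polytope.

  It remains to check that the four properties pass to faces.
  For normality we have just done so.
  The toric ideal is generated by quadrics precisely when
  any two collections of~$k$ lattice points with the same sum
  are connected by moves which replace two points by two others with the same sum.
  If the sum lies in the~$k$th dilate of a face, all intermediate collections lie in that face.
  Finally, a unimodular triangulation induces a unimodular triangulation of each face.
  It is the full subcomplex on the lattice points of the face,
  so it is flag if the original triangulation is.
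  It is regular if the original one is, by restricting the height function.
\end{proof}

\end{document}
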